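# Counting Periodic Orbits on the Super Riemann Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** The periodic orbits on a compact super Riemann surface (SRS) of genus $g\ge2$ are counted to all orders in the odd moduli. Their growth exponent is 1 plus a nondegenerate quadratic form in these moduli plus higher terms. The same form moves zeros of the Selberg super zeta functions off the critical line.

## 1. Introduction

We determine the rate at which periodic orbits proliferate in the supersymmetric Hadamard model, the free motion of a superparticle on a compact SRS.

On an ordinary compact hyperbolic surface, the number $\Pi(x)$ of primitive orbits of length at most $x$ is asymptotic to $e^x/x$. The prime geodesic theorem refines this with an error $O(e^{3x/4})$ [1–4], and $3/4$ is still the best exponent known for all surfaces. Whatever the moduli, the growth exponent is 1 and the nonreal zeros of the Selberg zeta function lie on ${\rm Re}\,s=\frac12$.

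On an SRS the length of an orbit is an even Grassmann number. The trace formula and the zeta functions $Z_0,Z_1$ were found by Baranov, Manin, Frolov and Schwarz [5] and developed in [6–8]. Matsumoto, Uehara and Yasui [9] argued that $\Pi(x)\sim e^{\alpha x}/\alpha x$. By placing the eigenvalues of the super Laplacian on fixed vertical lines and neglecting small eigenvalues, they were led to $\alpha\le\frac12$. They left both a proof and the value of $\alpha$ open.

The classical theorem forces the body of $\alpha$ to be 1, so the real question is its dependence on the odd moduli. The usual reduction of the spectral problem to ordinary Laplace and Dirac operators assumes that these moduli vanish. The only counting result with odd moduli known to us, due to Huang, Penner and Zeitlin [10], concerns simple geodesics on once-punctured tori.

We prove the following for every compact SRS.

1. The law $\Pi(x)\sim e^{\alpha x}/\alpha x$ holds to all orders in the odd moduli, once the cutoff is smoothed so that it can be evaluated on Grassmann numbers. The error exponent is $\frac12$ for a fixed smoothing, and $\frac34$ for weighted sums with a sharp cutoff. Nothing is assumed about small eigenvalues (Theorem 2).

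2. In orthonormal odd moduli $\xi_a,\xi'_a$,
$$\alpha=1-\frac1{\pi(g-1)}\sum_{a=1}^{2g-2}\xi_a\xi_a'+(\text{terms of degree}\ge4).$$
This gives the leading asymptotics of $\Pi(x)$ in every degree in the odd moduli (Theorem 3).

3. To second order, the nonreal zeros of $Z_0Z_1$ have mean real part $\alpha/2$. The Riemann hypothesis for $Z_0Z_1$ therefore fails whenever $\sum\xi_a\xi'_a\ne0$ (Theorem 4).

The soul $n$ of a length is nilpotent, so $e^{\beta n}$ is a polynomial in $\beta$. It can be interpolated from integers $\beta$, where it is the leading part of a character of a finite-dimensional representation. This reduces the problem to Laplacians on flat bundles over the underlying surface.

The trace formula for nonunitary flat bundles is due to Müller [11], and Fuchsian twists were studied by Naud and Spilioti [12]. Counting geodesics by perturbing a twist goes back to [13], and resolvent expansions were used for related moment problems in [14]. For sums of periods of a smooth function, the exponent $\frac34$ is obtained in [15]. Petersson norms occur as second variations of dynamical quantities in [16].

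Section 2 fixes the notation, and Section 3 treats the lengths. The twisted Laplacian is studied in Section 4 and related to the zeta functions in Section 5. Orbits are counted in Section 6. The last two sections give the dependence of $\alpha$ and of the other zeros on the odd moduli.

## 2. Preliminaries

Here we collect our conventions and the classical facts to be used.

Let $\Lambda$ be a real Grassmann algebra with at most $2N+1$ generators, so that a product of $N+1$ even souls vanishes. Complex conjugation acts on numerical coefficients only. Analyticity and estimates are meant coefficientwise, and a smooth function of an even element is defined by its Taylor series about the body. We write $\equiv$ for equality up to terms of degree $\ge4$. Constants, denoted by $C$, may depend on the SRS.

The group ${\rm SPL}(2,\mathbb R)={\rm OSp}(1|2)$ has the Lie algebra of matrices
$$\begin{pmatrix}b&\psi\\ \psi^\flat&0\end{pmatrix},\qquad \psi=\binom{\psi_1}{\psi_2},\qquad \psi^\flat=(\psi_2,-\psi_1),\tag{1}$$
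with $b$ even and traceless and $\psi$ odd. A compact SRS is the quotient of the super half-plane by a subgroup $\{A_\gamma\}$ [9,17]. The body of $A_\gamma$ is ${\rm diag}(\gamma,1)$, which we also write as $\gamma$. Here $\gamma$ runs over a torsion-free cocompact group $\Gamma\subset{\rm SL}(2,\mathbb R)$. Put $X=\Gamma\backslash{\rm H}$ and $M=\Gamma\backslash{\rm SL}(2,\mathbb R)$. An integral without a domain is over $X$, and $\langle\cdot\rangle$ is the mean over $M$.

Oriented primitive orbits correspond to primitive conjugacy classes $p$. The length $l(p)$ and the sign $\chi(p)$ satisfy [9]
$${\rm str}\,A_p^\nu+1=2\chi(p)^\nu\cosh\frac{\nu l(p)}2,\qquad l(p)=l_0(p)+n(p),\tag{2}$$
where $l_0$ is the length on $X$ and $n$ is the soul. The zeta functions are
$$Z_m(s)=\prod_p\prod_{j\ge0}\bigl(1-\chi(p)^me^{-(s+j)l(p)}\bigr),\qquad m=0,1.\tag{3}$$
The function $Z(s|a)$ of [9] is a quotient of products of their translates.

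We regard
$$Y_1=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad Y_2=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad K=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad E_\pm=Y_1\pm iY_2\tag{4}$$
as left-invariant vector fields, and add a hat when they act as matrices. Weight $m$ means $K=im$. The operators $E_\pm$ shift the weight by $\pm2$, and $[E_+,E_-]=-iK$, $E_+^*=-E_-$. On weight $m$ the Casimir operator is
$$\mathcal C=Y_1^2+Y_2^2-\tfrac14K^2+\tfrac14=E_+E_-+\tfrac14(m-1)^2.\tag{5}$$

Let $s_j(1-s_j)$, with $\frac12<s_j<1$, be the small eigenvalues of the Laplacian $\Delta$ on $X$. For small $\eta>0$, let $\mathcal R_\eta$ be the strip $\frac12+\eta\le{\rm Re}\,s\le2$ with the discs of radius $\eta$ about 1 and the $s_j$ removed. We use the following facts [3,4].

- **(I)** $L^2(M)$ is a sum of irreducible representations $\pi$, on each of which $\mathcal C=-r^2$. Among those containing a given weight, all but finitely many are principal series with $r>0$, and $O(1+T)$ have $T\le|r|\le T+1$.
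- **(II)** The body of $Z_m$ is entire. Its zeros in ${\rm Re}\,s\ge\frac12$, $s\neq\frac12$, are the points $\frac12\pm ir$ in that region, counted once for each $\pi$ containing the weight $m$. For $m=1$ none is real. Its logarithmic derivative is $O(|s|/\eta)$ on $\mathcal R_\eta$.
- **(III)** For $0<\epsilon\le1$, the number of $p$ with $|l_0(p)-x|\le\epsilon$ is $O(\epsilon e^x+e^{3x/4})$.

The degree one part $c(\gamma)$ of the upper right block of $A_\gamma$ is a cocycle. By the Eichler–Shimura isomorphism [18], there is a unique holomorphic form $f$ of weight 3, with coefficients of degree one, such that
$$c(\gamma)=\omega(\gamma z)-\gamma\,\omega(z),\qquad d\omega={\rm Re}\Bigl[f(z)\binom z1dz\Bigr]\tag{6}$$
for a suitable primitive $\omega$. Choose a basis $f_a$ of the ordinary forms of weight 3, orthonormal for the measure $y\,dx\,dy$, and put
$$f=\sum_{a=1}^{2g-2}(\xi_a+i\xi'_a)f_a,\qquad \kappa=\frac1{4\pi(g-1)}\sum_a\xi_a\xi'_a.\tag{7}$$
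The $\xi_a,\xi_a'$ are the $4g-4$ odd moduli to first order. They may be taken as independent generators of $\Lambda$ [17].

We lift $f$ to $M$ as $f(qi)(ci+d)^{-3}$, where $(c,d)$ is the second row of $q\in{\rm SL}(2,\mathbb R)$. The $f_a$ are then lowest weight vectors of mutually orthogonal discrete series, and the $\bar f_a$ generate the inequivalent conjugate series. The matrix coefficient of a lowest weight vector [19] gives
$$E_-f=0,\qquad\langle\bar f(q)f(qe^{uY_1})\rangle=\frac{2i\kappa}{\cosh^3(u/2)},\qquad\langle f(q)f(qe^{uY_1})\rangle=0.\tag{8}$$

## 3. Classical Mechanics

In this section we write $A_\gamma$ as the holonomy of a flat connection on $M$, and deduce a bound on the souls of the lengths.

Choose a smooth map $B:{\rm H}\to{\rm SPL}(2,\mathbb R)$ with body 1, whose degree one part is (1) with $b=0$ and $\psi=\omega$, such that $B(\gamma z)=A_\gamma B(z)\gamma^{-1}$. These conditions are compatible by (6). The map exists because it is a section of a bundle over $X$ whose fibre is contractible: the fibre is a coset of the nilpotent group of elements equal to 1 up to terms of degree $\ge2$.

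The frame $\Omega(q)=B(qi)\,q$ satisfies $\Omega(\gamma q)=A_\gamma\Omega(q)$. For a left-invariant field $Y$ put
$$\nabla_Y=\Omega^{-1}\circ Y\circ\Omega=Y+\hat Y+a_Y.\tag{9}$$
Then $a_Y$ is a matrix function on $M$ with no body, and $a_K=0$. We write $\nabla_\pm,a_\pm$ when $Y=E_\pm$, and a superscript $(1)$ or $(2)$ for the part of that degree.

We use components $v=(v_+,v_-,v_0)$ in the basis $e_\pm=(1,\pm i,0)^T$, $e_0=(0,0,1)^T$. Then $\hat E_\pm e_\mp=e_\pm$, and $\hat E_\pm$ kills the other two basis vectors. We have
$$dz(E_+)=\frac{2i}{(ci+d)^2},\qquad d\bar z(E_+)=0,\qquad q^{-1}\binom z1=\frac1{ci+d}\binom i1.$$
Hence $a_+^{(1)}$ is (1) with $\psi=f\cdot(-1,i)^T$, and $a_-^{(1)}$ is its conjugate. That is,
$$a_+^{(1)}v=(0,\,-fv_0,\,2ifv_+),\qquad a_-^{(1)}v=(-\bar fv_0,\,0,\,-2i\bar fv_-).\tag{10}$$

The relation $[\nabla_+,\nabla_-]=-i\nabla_K$ reads
$$E_+a_--E_-a_++[\hat E_+,a_-]+[a_+,\hat E_-]+[a_+,a_-]=0.$$
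Take the degree two part of the $(+,+)$ entry and average it. The derivatives drop out, and the last commutator gives $2i\langle\bar ff\rangle=-4\kappa$. Thus, for any choice of $B$,
$$\bigl\langle(a_+^{(2)})_{+-}+(a_-^{(2)})_{-+}\bigr\rangle=4\kappa.\tag{11}$$

Now let $q$ lie on the closed geodesic $p$. The matrix $A_p$ is conjugate to $T(l_0)\,{\rm diag}(\chi,\chi,1)$, where $T(u)=\Omega(q)^{-1}\Omega(qe^{uY_1})$ solves $\dot T=T(\hat Y_1+a_{Y_1})$. The Dyson series in $a_{Y_1}$ terminates, so $T(l_0)=O(l_0^Ce^{l_0/2})$. By (2),
$$\cosh\frac n2+\tanh\frac{l_0}2\,\sinh\frac n2=O(l_0^C).$$
The coefficient of $n$ in this power series is bounded away from zero. Inverting the series gives
$$n(p)=O\bigl(l_0(p)^C\bigr).\tag{12}$$
In particular, the products (3) converge and are invertible for ${\rm Re}\,s>1$.

## 4. Quantum Mechanics on the Body

We next study the Laplacian on $X$ twisted by a representation $\sigma$ of ${\rm SPL}(2,\mathbb R)$ on a super vector space $V$. Two choices are needed:

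- the defining representation, for which we put $J=\frac12$;
- $\sigma(A)=(A\oplus1)^{\otimes2J}$ for $J=1,2,\dots$, where the added line is even.

In both cases the largest ${\rm SL}(2,\mathbb R)$-spin in $V$ is $J$. It occurs once, in the even part of $V$.

Let $\mathcal C$ act on functions of weight $m\in\{0,1\}$ with $\Phi(\gamma q)=\sigma(A_\gamma)\Phi(q)$. Writing $\Phi=\sigma(\Omega)v$, we obtain an operator on $M$,
$$W=\nabla_+\nabla_-+\tfrac14(m-1)^2=W_0+U,\tag{13}$$
where the matrices in (9) now act through $\sigma$. The body $W_0$ is elliptic on a bundle over $X$, and $U$ is a first order operator with nilpotent coefficients. For $R=(w^2-W)^{-1}$ and $R_0=(w^2-W_0)^{-1}$, the sum
$$R-R_0=\sum_{j\ge1}R_0(UR_0)^j\tag{14}$$
is finite. It is a meromorphic family of operators of order $-3$, which are of trace class and have continuous kernels.

**The spectrum of $W_0$.** The Hilbert space is the orthogonal sum of the weight $m$ subspaces of the $\pi\otimes V$. These blocks have dimension at most $\dim V$, and $W_0$ acts on them as the Casimir operator.

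The tensor product of $V$ with an induced, lowest weight or highest weight module is filtered by modules of the same kind. Their parameters are shifted by the eigenvalues $b$ of $\hat Y_1$, and $|b|\le J$ [19]. The eigenvalues $w^2$ on a block are therefore as follows.

- For principal or complementary $\pi$, $w=ir+b$. The values $b=\pm J$ occur once each if $\pi$ contains the weight $m+2J$, and not otherwise.
- For trivial $\pi$, $w-\frac12$ is a spin of $V$. The value $w=J+\frac12$ occurs once if $m+2J$ is even, and not otherwise.
- Suppose $\pi$ has lowest weight $\ell\ge1$ or highest weight $-\ell$. A factor contains the weight $m$ only if $\ell+2b\le1$, and then $w=\frac12(1-\ell-2b)\in[0,J]$.

Let $m'\in\{0,1\}$ have the parity of $m+2J$. By (II), the eigenvalues in ${\rm Re}\,w\ge J$, $w\ne J$, are exactly $w=\rho+J-\frac12$, where $\rho$ is a zero of the body of $Z_{m'}$. The algebraic multiplicity is the order of $\rho$, and these eigenvalues all belong to the even part of $V$.

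**The resolvent.** Choose the inner product on $V$ so that $\hat Y_1,\hat Y_2$ and $i\hat K$ are hermitian. On a block with $r$ real,
$$W_0=-r^2+2(\hat Y_1Y_1+\hat Y_2Y_2)+O(1),$$
and the middle term is antihermitian. Put the block in triangular form by a unitary transformation. The entries above the diagonal are then entries of $W_0+W_0^*+2r^2$, so they are bounded independently of $\pi$.

Let $w-J+\frac12\in\mathcal R_\eta$ and $T=|{\rm Im}\,w|$. The diagonal entries of $w^2-W_0$ are $(w-ir-b)(w+ir+b)$. Inverting the triangular matrix gives
$$\|R_0|_\pi\|\le\frac{C\eta^{-C}}{\bigl(1+|T-|r||\bigr)\bigl(1+T+|r|\bigr)}.\tag{15}$$
The finitely many remaining blocks obey the same bound.

By ellipticity $U(1+|r|)^{-1}$ is bounded, so $\|UR_0\|=O(\eta^{-C})$. By (I) and (15), the trace norm of $UR_0^2$ is at most $C\eta^{-C}\sum_{k\ge0}(1+|T-k|)^{-2}$. The supertrace is cyclic, and hence
$${\rm str}(R-R_0)=\sum_{j\ge1}{\rm str}\bigl[(UR_0)^{j-1}UR_0^2\bigr]=O(\eta^{-C}).\tag{16}$$

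**The poles.** Let $\mathsf P$ and $\mathsf P_0$ be the projectors obtained by integrating $R$ and $R_0$ around an eigenvalue of $W_0$. They are conjugate under $\mathsf P\mathsf P_0+(1-\mathsf P)(1-\mathsf P_0)$, which has body 1. So $W$ acts on the range of $\mathsf P$ by a finite supermatrix $\mathcal M$, whose body $\mathcal M_0$ is $W_0$ on the range of $\mathsf P_0$. The polar part of $R$ is $R\mathsf P$. Thus, near the eigenvalue,
$$2w\,{\rm str}(R-R_0)=\frac d{dw}\log\frac{{\rm sdet}(w^2-\mathcal M)}{{\rm sdet}(w^2-\mathcal M_0)}+\text{holomorphic}.\tag{17}$$
The quotient has body 1, so its logarithm is a rational function.

## 5. Trace Formula and Zeta Functions

We now compute the same supertrace from the periodic orbits, and pass to the zeta functions by interpolation.

Let $G_w$ be the kernel of $(w^2-\mathcal C)^{-1}$ in weight $m$ on H. For large ${\rm Re}\,w$, the kernel of $R$ is
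$$\sum_\gamma G_w(q^{-1}\gamma q')\,\sigma\bigl(\Omega(q)^{-1}A_\gamma\Omega(q')\bigr),$$
and the kernel of $R_0$ is its body. In the difference, the term $\gamma=1$ tends to zero on the diagonal, because $G_w$ has only a logarithmic singularity.

The other terms are grouped into conjugacy classes. The class $p^\nu$ has the classical orbital integral [3], with Selberg transform $e^{-w|u|}/2w$. Therefore
$$2w\,{\rm str}(R-R_0)=\sum_p\sum_{\nu\ge1}\chi(p)^{m\nu}\,\frac{l_0(p)\,e^{-w\nu l_0(p)}}{2\sinh(\nu l_0(p)/2)}\,\bigl[{\rm str}\,\sigma(A_p^\nu)\bigr]_{\rm soul}.\tag{18}$$

Introduce a second variable:
$$\zeta_m(s,\beta)=\prod_p\bigl(1-\chi(p)^me^{-sl_0(p)+\beta n(p)}\bigr),\qquad F_m(s,\beta)=\partial_s\log\zeta_m(s,\beta).\tag{19}$$
Then $Z_m(s)=\zeta_m(s,-s)Z_m(s+1)$, and $1/\zeta_0(s,-s)$ is the $L$-function of [9].

For integer $J$, (2) gives ${\rm str}\,\sigma(A_p^\nu)=(2\cosh(\nu l/2))^{2J}$. Put $w=s+J-\frac12$ in (18). By (12),
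$$F_m(s,J)-F_m(s,0)=2w\,{\rm str}(R-R_0)+\bigl(\text{a series absolutely convergent for }{\rm Re}\,s>0\bigr).\tag{20}$$

By (17), the primitive $\log[\zeta_m(s,J)/\zeta_m(s,0)]$ is single-valued and meromorphic in ${\rm Re}\,s>0$. By (16) and (II), $F_m(s,J)=O(\eta^{-C}|s|)$ on $\mathcal R_\eta$. Integration from ${\rm Re}\,s=2$ gives the same bound for the primitive.

Moreover $\zeta_m(s,J)$ is holomorphic on ${\rm Re}\,s\ge\frac12$, $s\ne\frac12$. Indeed, at a zero of $\zeta_m(s,0)$ there, the superdeterminants in (17) are ordinary determinants, and the denominator vanishes to the same order as $\zeta_m(s,0)$.

All these functions are polynomials of degree at most $N$ in $\beta$, since each $\beta$ comes with a soul. For example,
$$F_m(s,\beta)=\sum_{J=0}^NF_m(s,J)\prod_{\substack{0\le I\le N\\ I\ne J}}\frac{\beta-I}{J-I}.\tag{21}$$
The properties just found therefore hold for each coefficient in $\beta$, and we may substitute $\beta=-s$.

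Consider $m=0$ near $s=1$. The eigenvalue $(J+\frac12)^2$ of $W_0$ is simple, so $\mathcal M=(J+\frac12+Q_J)^2$ with $Q_J$ nilpotent. We put $Q_0=0$. The polar part of $F_0(s,J)$ is
$$\frac1{s-1-Q_J}=\sum_{k\ge0}\frac{Q_J^k}{(s-1)^{k+1}}.$$
Let the polynomial $Q(\beta)$ be the coefficient of $(s-1)^{-2}$ in $F_0(s,\beta)$. Its coefficients are real and nilpotent. The coefficient of $(s-1)^{-k-1}$ is a polynomial that agrees with $Q(\beta)^k$ at all integers $\beta\ge0$, hence identically. So
$$F_0(s,\beta)=\frac1{s-1-Q(\beta)}+\text{holomorphic}.\tag{22}$$

It follows that $\zeta_0(s,\beta)$ is $s-1-Q(\beta)$ times an invertible holomorphic function. By iteration, the equation
$$\alpha=1+Q(-\alpha)\tag{23}$$
has a unique even solution in $\Lambda$. Then $s-1-Q(-s)$ is $s-\alpha$ times a polynomial with body 1. Using Weierstrass preparation at the other zeros, we have proved:

**Theorem 1.**

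*(i) $Z_m$ is meromorphic in ${\rm Re}\,s>0$ and holomorphic on ${\rm Re}\,s\ge\frac12$, $s\ne\frac12$. On $\mathcal R_\eta$ we have $Z_m'/Z_m=O(\eta^{-C}|s|^{N+1})$.*

*(ii) Let $\rho\ne\frac12$ be a zero of order $d_\rho$ of the body of $Z_m$, with ${\rm Re}\,\rho\ge\frac12$. Near $\rho$, $Z_m$ is an invertible holomorphic function times a polynomial*
$$(s-\rho)^{d_\rho}-\delta(\rho)(s-\rho)^{d_\rho-1}+\cdots$$
*whose lower coefficients are nilpotent.*

*(iii) For $Z_0$ and $\rho=1$, this polynomial is $s-\alpha$.*

Thus $\delta(\rho)$ is the total displacement of the zeros lying over $\rho$. Note also that $\alpha$ is given by a finite procedure: each $Q_J$ is a terminating perturbation series, and $Q_0,\dots,Q_N$ determine $Q$.

## 6. Proliferation of Periodic Orbits

Our purpose here is to count the orbits. An inequality $l(p)\le x$ refers only to the body of $l(p)$. To retain the soul, take a smooth $\phi$ equal to 0 for $t\le-1$ and to 1 for $t\ge1$, and put
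$$\Pi_\epsilon(x)=\sum_p\phi\Bigl(\frac{x-l(p)}\epsilon\Bigr),\qquad0<\epsilon\le1.\tag{24}$$

Let $h(t)=t^{-1}\phi((x-t)/\epsilon)$, cut off smoothly to zero in a fixed interval between 0 and the shortest length. Put $\tilde h(s)=\int_0^\infty h(t)e^{st}dt$. For $\frac12\le{\rm Re}\,s\le2$ and every $k$, integration by parts gives
$$\tilde h(s)=O\bigl(e^{x{\rm Re}\,s}|s|^{-1}(1+\epsilon|s|)^{-k}\bigr).$$
Laplace inversion extends to Grassmann arguments by differentiation under the integral. Hence
$$\sum_{p,\nu}\chi(p)^{m\nu}l(p)\,h(\nu l(p))=\frac1{2\pi i}\int_{{\rm Re}\,s=2}\tilde h(s)\,\frac d{ds}\log\zeta_m(s,-s)\,ds.\tag{25}$$

For $m=0$, the terms $\nu=1$ give $\Pi_\epsilon(x)$. The other terms are $O(x^C\epsilon^{-N}e^{x/2})$ by (12). Move the contour to ${\rm Re}\,s=\frac12+\frac1x$. By Theorem 1 the new integral is $O(x^C\epsilon^{-N-1}e^{x/2})$. The pole at 1 contributes $\tilde h(\alpha)$. The pole at $s_j$ contributes $\int_0^\infty h(t)P_j(t)e^{s_jt}dt$, where $P_j$ is a polynomial. For $m=1$ no pole is crossed.

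Now repeat the argument with $F_m(s,\beta)$ in the integrand, for fixed $\beta$. The left side becomes $\sum\chi^{m\nu}l_0\,e^{\beta\nu n}h(\nu l_0)$, and the error is $O(x^C\epsilon^{-1}e^{x/2})$. By (III) and (12), replacing $\phi$ by a step function costs $O(x^C(\epsilon e^x+e^{3x/4}))$. We take $\epsilon=e^{-x/4}$ and use (22). This proves:

**Theorem 2.** *There are polynomials $P_j(t)$ and $P_j(t,\beta)$ with even coefficients in $\Lambda$ such that, as $x\to\infty$,*
$$\Pi_\epsilon(x)=\int_1^\infty\phi\Bigl(\frac{x-t}\epsilon\Bigr)\Bigl[e^{\alpha t}+\sum_jP_j(t)e^{s_jt}\Bigr]\frac{dt}t+O\bigl(x^C\epsilon^{-N-1}e^{x/2}\bigr)\tag{26}$$
*uniformly in $\epsilon$, and, for each fixed even $\beta$,*
$$\sum_{l_0(p)\le x}e^{\beta n(p)}=\int_1^x\Bigl[e^{(1+Q(\beta))t}+\sum_jP_j(t,\beta)e^{s_jt}\Bigr]\frac{dt}t+O\bigl(x^Ce^{3x/4}\bigr).\tag{27}$$
*If a factor $\chi(p)$ is inserted in either sum, only the error term remains.*

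In particular, for any $\phi$ and any width $e^{-x/(2N+4)}\le\epsilon\le1/x$,
$$\Pi_\epsilon(x)=\frac{e^{\alpha x}}{\alpha x}\bigl(1+O(1/x)\bigr).\tag{28}$$
By (23), the sharp sum (27) with $\beta=-\alpha$ obeys the same law.

When the $A_\gamma$ have no soul, $\alpha=1$. This is the eigenvalue of the operator $\Box_0$ of [9] on the function $1+\theta\bar\theta/2y$, one of the small eigenvalues neglected there.

## 7. Odd Moduli

It remains to find how the zeros depend on the moduli. We use the defining representation in weight $1-m$, so that the eigenvalue $\rho^2$ of $W_0$ corresponds to the zero $\rho$ of the body of $Z_m$.

Put $\Sigma_m(s)=\sum_{p,\nu}\chi(p)^{m\nu}n(p)e^{-s\nu l_0(p)}$. By (2), the soul of ${\rm str}\,A_p^\nu$ is $\equiv\chi^\nu\nu n\sinh(\nu l_0/2)$. So (18) and (19) give
$$2w\,{\rm str}(R-R_0)\equiv-\tfrac12\Sigma_m'(w),\qquad\log\frac{\zeta_m(s,-s)}{\zeta_m(s,0)}\equiv s\,\Sigma_m(s).$$

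Let $\rho$ be 1 or a nonreal zero. The eigenvalue $\rho^2$ is simple in each block where it occurs, so $\mathcal M_0=\rho^2$. By (17), near $\rho$,
$$\Sigma_m(s)\equiv\frac{2\,{\rm tr}(\mathcal M-\rho^2)}{s^2-\rho^2}+\text{holomorphic}.$$
Comparing residues with Theorem 1(ii) gives $\delta(\rho)\equiv-{\rm tr}(\mathcal M-\rho^2)$.

Let $U_1,U_2$ be the parts of $U$ of degree one and two. The operator $U_1$ exchanges the even and odd parts of $V$, and $\rho^2-W_0$ is invertible on the odd part. Second order perturbation theory yields
$$-\delta(\rho)\equiv{\rm tr}(\mathsf P_0U_2)+{\rm tr}\bigl(\mathsf P_0U_1(\rho^2-W_0)^{-1}U_1\mathsf P_0\bigr).\tag{29}$$
From (10) and (13),
$$\begin{aligned}
W_0v&=(E_+E_-+\tfrac14m^2)v+(v_++E_-v_-,\;E_+v_+,\;0),\\
U_1v&=\bigl(-\bar fE_+v_0,\;-fE_-v_0,\;2i(fE_-v_+-\bar fE_+v_-)\bigr),\\
U_2&=a_+^{(2)}(E_-+\hat E_-)+(E_++\hat E_+)\circ a_-^{(2)}+a_+^{(1)}a_-^{(1)}.
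\end{aligned}\tag{30}$$

For $m=0$ and $\rho=1$, the eigenvector is the constant $e_+$, and $\mathsf P_0v=\langle v_+\rangle e_+$. We have $U_1e_+=0$ and $a_-^{(1)}e_+=0$. The right side of (29) therefore reduces to the left side of (11), and $\delta(1)\equiv-4\kappa$. Expanding $e^{(\alpha-1)x}$ in (28), we obtain:

**Theorem 3.** *The growth exponent satisfies*
$$\alpha\equiv1-4\kappa=1-\frac1{\pi(g-1)}\sum_{a=1}^{2g-2}\xi_a\xi_a'.\tag{31}$$
*For the widths allowed in (28), the component of $\Pi_\epsilon(x)$ of degree $2k$ is*
$$\frac{(-4\kappa)^k}{k!}\,x^{k-1}e^x+O(x^{k-2}e^x).\tag{32}$$

If the odd moduli are independent generators, then $\kappa^k\ne0$ for all $k\le2g-2$. The coefficient of $\prod_a\xi_a\xi'_a$ in $\Pi_\epsilon(x)$ is then asymptotic to $(\pi(g-1))^{2-2g}x^{2g-3}e^x$.

## 8. Zeros of the Zeta Functions

Finally we average (29) over the nonreal zeros. Its last term couples the Laplace and Dirac spectra of $X$, and most of it cancels between $Z_0$ and $Z_1$.

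Let $\varphi_j$ be a real orthonormal eigenbasis of $\Delta$, with eigenvalues $\lambda_j=\frac14+r_j^2$. On pairs of functions of weights $(1,-1)$, put
$$D=\begin{pmatrix}0&E_+\\E_-&0\end{pmatrix}.$$
Let $\psi_k=(\psi_k^+,\psi_k^-)^T$ be an orthonormal basis with $D\psi_k=it_k\psi_k$. With $h_j=fE_-\varphi_j$, define
$$x_{jk}=\int(\bar h_j\psi_k^++h_j\psi_k^-),\qquad y_{jk}=\int\bigl(h_j\overline{\psi_k^+}-\bar h_j\overline{\psi_k^-}\bigr),\qquad c_{jk}=x_{jk}y_{jk}.\tag{33}$$
The quantities $x_{jk}$ and $y_{jk}$ are odd.

**Zeros of $Z_0$.** Let $\rho=\frac12\pm ir_j$ with $r_j>0$. By (30), the eigenvector and its dual functional are
$$(\varphi_j,\ \rho^{-1}E_+\varphi_j,\ 0),\qquad v\mapsto\frac\rho{2\rho-1}\int\bigl(\varphi_jv_+-\rho^{-1}(E_-\varphi_j)v_-\bigr).$$
The operator $U_1$ sends the eigenvector to $2i(h_j-\rho^{-1}E_+\bar h_j)e_0$. Applying $(\rho^2-W_0)^{-1}$ gives $2i\rho^{-1}\Psi^+e_0$, where
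$$\binom{\Psi^+}{\Psi^-}=(\rho-D)^{-1}\binom{h_j}{-\bar h_j}.$$
Apply $U_1$ and the functional, and use $E_-\Psi^+=\rho\Psi^-+\bar h_j$. The contribution to the last term of (29) is
$$\frac{2i}{2\rho-1}\int\bigl(\bar h_j\Psi^++\rho^{-1}h_jE_-\Psi^+\bigr)=\frac{2i}{2\rho-1}\Bigl[\sum_k\frac{c_{jk}}{\rho-it_k}+\frac1\rho\int h_j\bar h_j\Bigr].$$
The two values of $\rho$ together give
$$-2i\sum_k\frac{c_{jk}}{\lambda_j-t_k^2-it_k}+\frac{2i}{\lambda_j}\int\bar ff\,|E_+\varphi_j|^2.\tag{34}$$

**Zeros of $Z_1$.** Let $\rho=\frac12-it_k$ with $t_k\ne0$. The eigenvectors $(-\psi_k^-,\psi_k^+,0)$ are orthonormal. The operator $U_1$ sends the $k$-th one to $2i\sum_jx_{jk}\varphi_je_0$, and the component of $U_1(\varphi_je_0)$ along it is $-y_{jk}$. On $\varphi_je_0$ we have $\rho^2-W_0=\lambda_j-t_k^2-it_k$. Since $y_{jk}x_{jk}=-c_{jk}$, the contribution is
$$2i\sum_j\frac{c_{jk}}{\lambda_j-t_k^2-it_k}.\tag{35}$$

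**The average.** Sum over the nonreal zeros of the bodies of both functions. As $\tau\to0$,
$$-\sum_\rho\delta(\rho)\,e^{-\tau({\rm Im}\,\rho)^2}\equiv I_1+I_2+I_3+O(1),\tag{36}$$
where
$$I_1=\sum_{m=0,1}{\rm tr}_{\rm even}\bigl(U_2e^{\tau\mathcal C}\bigr),\qquad I_2=2i\sum_j\frac{e^{-\tau r_j^2}}{\lambda_j}\int\bar ff\,|E_+\varphi_j|^2,$$
$$I_3=2i\sum_{j,k}c_{jk}\,\frac{e^{-\tau t_k^2}-e^{-\tau r_j^2}}{\lambda_j-t_k^2-it_k}.$$

In $I_1$, the operator $\mathcal C$ acts on each component of $v$. We have used the fact that the projectors for $\rho$ and $\bar\rho$ add up to the orthogonal projector onto the even part of their blocks. The sums in $I_2$ and $I_3$ run over $r_j>0$ and $t_k\ne0$. The finitely many omitted blocks and indices contribute $O(1)$, because $c_{jk}$ decays rapidly in either index when the other is fixed.

Put $\Theta=(g-1)/\tau$. By Weyl's law, $\sum_je^{-\tau r_j^2}\sim\Theta$ and $\sum_\rho d_\rho e^{-\tau({\rm Im}\,\rho)^2}\sim4\Theta$. We need two further standard results [20].

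- *Local Weyl law.* If $O$ is a scalar pseudodifferential operator of order $2a$, with $a=0$ or 1, then $\Theta^{-1}\tau^a\sum_je^{-\tau r_j^2}(\varphi_j,O\varphi_j)$ tends to the mean of its principal symbol over unit covectors.
- *Egorov's theorem.* Conjugation by the wave group of a Laplace-type operator on a bundle transports principal symbols in parallel along the geodesic flow. On $M$ this transport is right translation by $e^{uY_1}$.

*The first sum.* On the diagonal, the heat kernel is $1/4\pi\tau+O(1)$. Its $E_\pm$-derivatives there are exponentially small, since on H they vanish by rotation invariance. So only the part of $U_2$ of order zero matters, and the derivative of $a_-^{(2)}$ in it has mean zero.

In the trace over the even part, the terms $a_+^{(2)}\hat E_-+\hat E_+a_-^{(2)}$ have mean $4\kappa$ by (11). The term $a_+^{(1)}a_-^{(1)}$ has mean $2i\langle f\bar f\rangle=4\kappa$ by (10). Adding both values of $m$, we find $I_1/\Theta\to16\kappa$.

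*The second sum.* The local Weyl law gives $I_2/\Theta\to2i\langle\bar ff\rangle=-4\kappa$.

*The third sum.* Let $S\varphi=(fE_-\varphi,\bar fE_+\varphi)^T$ and $S'\varphi=(fE_-\varphi,-\bar fE_+\varphi)^T$. Then $x_{jk}=(S\varphi_j,\psi_k)$ and $y_{jk}=(\psi_k,S'\varphi_j)$. Put $d_{jk}=\sqrt{\lambda_j}-|t_k|$.

The map $S\mapsto|D|S-S\sqrt\Delta$ preserves operators of order one, because $|D|$ and $\sqrt\Delta$ have the same scalar principal symbol. Iterating it and using the Cauchy–Schwarz inequality gives, for every $a$,
$$\sum_k|c_{jk}|(1+|d_{jk}|)^a=O(\lambda_j).\tag{37}$$
The terms with $|d_{jk}|>\frac12\sqrt{\lambda_j}$ therefore contribute $O(1)$. For the others, with $\pm$ the sign of $t_k$, Taylor's formula gives
$$\frac{e^{-\tau t_k^2}-e^{-\tau r_j^2}}{\lambda_j-t_k^2-it_k}=\tau e^{-\tau r_j^2}\frac{d_{jk}}{d_{jk}\mp i/2}+O\bigl(\tau\lambda_j^{-1/2}(1+|d_{jk}|)e^{-\tau\lambda_j/5}\bigr).$$
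By (37) the errors add up to $O(\tau^{-1/2})$, and the main term may be summed over all $j,k$ at a cost $O(1)$. In the main term we write
$$\frac d{d\mp i/2}=1-\frac12\int_0^\infty e^{-u/2}e^{\mp iud}\,du.\tag{38}$$

Let $\mathsf D_\pm$ be the spectral projector of $D$ onto $\pm t_k>0$. For real $u$,
$$\sum_{\pm t_k>0}c_{jk}e^{-iud_{jk}}=\bigl(\varphi_j,\ S^*e^{iu|D|}\mathsf D_\pm S'e^{-iu\sqrt\Delta}\varphi_j\bigr).$$
At a unit covector, choose $q\in M$ so that $Y_1$ points along it. Then $E_+$ and $E_-$ both have symbol $i$, and $\mathsf D_\pm$ has symbol $\frac12\left(\begin{smallmatrix}1&\pm1\\\pm1&1\end{smallmatrix}\right)$. By Egorov's theorem, the operator above is pseudodifferential of order two, with principal symbol
$$\tfrac12(\bar f\pm f)(q)\,(f\mp\bar f)(qe^{uY_1}).$$
By (8), its mean is $2i\kappa\cosh^{-3}(u/2)$ for either sign.

Apply the local Weyl law for each $u$. The bound (37) permits dominated convergence in (38). Since
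$$\int_0^\infty\frac{e^{-u/2}}{\cosh^3(u/2)}\,du=1,$$
each sign contributes $2i\cdot2i\kappa\,(1-\frac12)=-2\kappa$. Thus $I_3/\Theta\to-4\kappa$.

The right side of (36) is therefore $(8\kappa+o(1))\Theta$, while the weighted number of zeros is asymptotic to $4\Theta$. Also $\delta(\bar\rho)=\overline{\delta(\rho)}$, since $Z_m$ is real on the real axis. We conclude:

**Theorem 4.** *Let $\rho$ run over the nonreal zeros of the body of $Z_0$ and those of the body of $Z_1$. In degrees 0 and 2,*
$$\lim_{\tau\to0}\frac{\sum_\rho{\rm Re}\bigl(d_\rho\rho+\delta(\rho)\bigr)\,e^{-\tau({\rm Im}\,\rho)^2}}{\sum_\rho d_\rho\,e^{-\tau({\rm Im}\,\rho)^2}}=\frac12-2\kappa\equiv\frac\alpha2.\tag{39}$$
*If $\kappa\ne0$, then ${\rm Re}\,\delta(\rho)\ne0$ for infinitely many $\rho$. In this sense infinitely many zeros of $Z_0Z_1$ lie off the line ${\rm Re}\,s=\frac12$.*

The displacement is nilpotent, so the bodies of the zeros stay on the line. Since the proof uses the cancellation between (34) and (35), it does not give the averages for $Z_0$ and $Z_1$ separately. We also do not know whether the mean real part equals $\alpha/2$ beyond second order.
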